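# A short proof of the Ho–Ngô–Zhang theorems on prescribed Webster curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho, Ngô and Zhang used a curvature flow to prescribe sign-changing Webster curvature on three-dimensional CR manifolds with positive or zero CR Yamabe constant. We prove both of their theorems by direct minimization. A single test function serves in both cases: a cut-off bubble of scale $\varepsilon$ plus $\varepsilon$ times a fixed smooth function. Its expansion needs only Taylor's formula and dominated convergence.

## 1. Introduction

Let $(M,\theta)$ be a closed, connected, strictly pseudoconvex CR manifold of dimension three. Write $dV=\theta\wedge d\theta$, and let $\nabla$, $\Delta$ and $R$ be the horizontal gradient, the sublaplacian and the Webster curvature. For $u>0$, the form $u^2\theta$ has Webster curvature $f$ exactly when

$$-4\Delta u+Ru=fu^3. \tag{1}$$

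Let $Y$ be the CR Yamabe constant. When $Y>0$, let $A(a)$ be the constant term of the Green function with pole $a$, normalized as in (5) below.

**Theorem.** *Let $f\in C^\infty(M)$ with $\max f>0$. Then (1) has a smooth positive solution in each of the following cases.*

**(a)** *$Y>0$, the CR Paneitz operator is nonnegative, $M$ is not CR equivalent to the standard sphere, and $\Delta f(a)/f(a)>-c_*$ at some maximum point $a$ of $f$. Here $c_*>0$ is a constant depending only on $(M,\theta)$.*

**(b)** *$R\equiv0$ and $\int_M f\,dV<0$.*

**(c)** *$Y>0$ and $\Delta f(a)/f(a)>-32A(a)$ at some maximum point $a$ of $f$.*

Part (a) contains Theorem 1.1 of Ho, Ngô and Zhang [HNZ], which assumes the inequality at every maximum point. Part (c) is an explicit version that needs no assumption on the Paneitz operator.

Part (b) is Theorem 1.2 of [HNZ], with their convention [HNZ, §2] that the background form has $R\equiv0$ when $Y=0$. As they observe, for this form the conditions $\max f>0$ and $\int f\,dV<0$ are also necessary unless $f\equiv0$.

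### Previous work

The only earlier proof of the two theorems that I know is the one in [HNZ], which follows Mayer [M]. It establishes long-time existence of a curvature flow, integral convergence of the curvature, and a bubble decomposition. It then proves coercivity of a second variation and derives differential equations for the centre and scale of the bubble.

The Riemannian counterparts were proved variationally by Escobar and Schoen [ES]. For constant $f$, part (a) was proved variationally by Cheng, Malchiodi and Yang [CMY, §5], who glue a bubble to the Green function as Schoen did in [S]. See [C] for a recent survey. For positive $f$ on spherical CR manifolds there are also topological existence results, such as [COY].

### What is new

The contribution is the proof, which rests on one formula (Lemma 2), valid for an arbitrary smooth correction $\psi$ to the bubble.

* Compared with [HNZ], it needs no flow, bubble decomposition, classification of entire solutions, or linearized analysis.
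* Compared with the gluing method, it needs no matching of two functions, second small parameter, or boundary integrals.
* The positive and null cases differ only in the choice of $\psi$. The freedom in $\psi$ also gives the uniformity of $c_*$, without estimating how the Green function depends on its pole.

Several ideas are borrowed. Lemma 1 is Aubin's criterion [A], proved as in [BL, BN]. Adding a correction to a bubble is a familiar device in the Brezis–Nirenberg problem; see [B]. The functional $J$ in Lemma 2 is the CR analogue of the one Hermann and Humbert [HH] use to characterize the Riemannian mass, and our computation of its minimum parallels theirs.

## 2. Notation and quoted results

Put

$$L=-\Delta+\tfrac14R,\qquad E(u)=\int_M\big(|\nabla u|^2+\tfrac14Ru^2\big)\,dV,\qquad F(u)=\int_M fu^4\,dV .$$

Let $S$ be the completion of $C^\infty(M)$ in the norm $\|u\|_S^2=\|\nabla u\|_2^2+\|u\|_2^2$. Then $Y=4\inf_{u\ne0}E(u)/\|u\|_4^2$. For $\hat\theta=\omega^2\theta$, conformal covariance reads

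$$\hat Lu=\omega^{-3}L(\omega u),\qquad \hat E(u)=E(\omega u),\qquad \hat F(u)=F(\omega u). \tag{2}$$

On the Heisenberg group $\mathbb H=\mathbb C\times\mathbb R$, with coordinates $z=x+iy$ and $t$, we use the conventions of [CMY]:

$$\theta_{\mathbb H}=dt+2x\,dy-2y\,dx,\qquad dV_{\mathbb H}=4\,dx\,dy\,dt,\qquad \rho=(|z|^4+t^2)^{1/4},$$

$$Z=\tfrac1{\sqrt2}(\partial_z+i\bar z\partial_t),\qquad \Delta_{\mathbb H}=Z\bar Z+\bar ZZ .$$

The function $\rho^{-k}$ is integrable near $0$ if $k<4$, and near infinity if $k>4$. The weight of $\partial^\alpha=\partial_x^{\alpha_1}\partial_y^{\alpha_2}\partial_t^{\alpha_3}$ is $[\alpha]=\alpha_1+\alpha_2+2\alpha_3$.

Define

$$V_\varepsilon=\big((\varepsilon^2+|z|^2)^2+t^2\big)^{-1/2},\qquad U_\varepsilon=\varepsilon V_\varepsilon,\qquad U=U_1 .$$

On functions of $r=|z|^2$ and $t$ we have $\Delta_{\mathbb H}=r(\partial_r^2+\partial_t^2)+\partial_r$ and $dV_{\mathbb H}=4\pi\,dr\,dt$. Direct computation, integrating first in $t$, gives

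$$-\Delta_{\mathbb H}V_\varepsilon=\varepsilon^2V_\varepsilon^3,\qquad \int_{\mathbb H}U^3=8\pi,\qquad \int_{\mathbb H}U^4=\int_{\mathbb H}|z|^2U^4=\pi^2. \tag{3}$$

We quote the following four published results. All four are also used in [HNZ]. We use no lemma of [HNZ] and no test function estimate from any source.

**(I) Sharp Sobolev inequality** [JL2]. The function $U$ minimizes $\|\nabla u\|_2^2/\|u\|_4^2$ on $\mathbb H$. By (3), this means that $\pi\|u\|_4^2\le\|\nabla u\|_2^2$ for all $u\in C_c^\infty(\mathbb H)$.

**(II) Subelliptic theory** [JL1, §5]. The embedding $S\subset L^4$ is continuous and $S\subset L^2$ is compact. If $g$ is smooth, every nonzero, nonnegative weak solution $u\in S$ of $Lu=gu^3$ is smooth and positive.

**(III) CR normal coordinates** ([JL3, §§2–3]; [CMY, §6, in particular Proposition 6.5]). For each $a\in M$ there are a contact form $\theta_a=\omega_a^2\theta$ with $\omega_a(a)=1$ and coordinates $(z,t)$ centred at $a$ with the following properties. The form $\theta_a$ has curvature $O(\rho^2)$, volume form $(1+O(\rho^4))\,dV_{\mathbb H}$, and a unit $(1,0)$ vector field

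$$Z+O(\rho^4)\partial_z+O(\rho^4)\partial_{\bar z}+O(\rho^5)\partial_t .$$

All error terms are smooth, so $\partial^\alpha$ lowers their order by at most $[\alpha]$. Consequently the operator $L$ of $\theta_a$ has the form

$$L=-\Delta_{\mathbb H}+\sum_{|\alpha|\le2}b_\alpha\partial^\alpha,\qquad b_\alpha=O(\rho^{2+[\alpha]}). \tag{4}$$

Locally in $a$, the construction of [JL3] gives $\omega_a$ and the coordinates as smooth functions of $a$. Indeed, the coordinates come from solving an ordinary differential equation whose initial data are given by a unitary frame at $a$. The form $\theta_a$ is reached by finitely many changes $\theta\mapsto e^{2p}\theta$. Each $p$ is a cut-off polynomial in such coordinates, whose coefficients are fixed linear combinations of covariant derivatives of curvature and torsion at $a$. Starting from a smooth local frame, every step is smooth in $a$.

**(IV) Green function and positive mass theorem** ([CMY, Theorem 1.1 and §2]; stated in this form in [HY, §3]). Suppose $Y>0$. For the form $\theta_a$, the solution of $4LG=16\delta_a$ is smooth away from $a$, and near $a$

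$$G=\frac1{2\pi\rho^2}+A(a)+q,\qquad q=O(\rho),\quad |\nabla q|=O(1). \tag{5}$$

If the CR Paneitz operator is nonnegative and $M$ is not CR equivalent to the standard sphere, then $A(a)>0$.

Multiplying $f$ by a positive constant only rescales the solutions of (1). **From now on we assume $\max f=1$.**

## 3. The existence criterion

**Lemma 1.** *Assume either that $Y>0$, or that $R\equiv0$ and $\int f\,dV<0$. If some $u\in S$ satisfies $E(u)^2<\pi^2F(u)$, then (1) has a smooth positive solution.*

*Proof.* In both cases $E\ge0$. By hypothesis,

$$\lambda:=\inf\{E(u):u\in S,\ F(u)=1\}<\pi .$$

*Step 1. For each $\eta\in(0,1)$ there is $C_\eta$ such that*

$$(1-\eta)\pi\|u\|_4^2\le E(u)+C_\eta\|u\|_2^2\qquad(u\in S). \tag{6}$$

By Darboux's theorem, every point is the centre of a chart in which $\theta=\theta_{\mathbb H}$. After a linear change of $(x,y)$ of determinant one, the two Levi metrics agree at the centre. So (I) gives $(1-\eta)\pi\|u\|_4^2\le\|\nabla u\|_2^2$ for $u$ supported in a small neighbourhood of that point.

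Choose finitely many smooth functions $\phi_j$, supported in such neighbourhoods, with $\sum\phi_j^2=1$. Then (6) follows from

$$\|u\|_4^2=\Big\|\sum\phi_j^2u^2\Big\|_2\le\sum\|\phi_ju\|_4^2,\qquad \sum|\nabla(\phi_ju)|^2=|\nabla u|^2+u^2\sum|\nabla\phi_j|^2 .$$

*Step 2. There is $c>0$ such that $E(u)\ge c\|u\|_S^2$ whenever $F(u)\ge0$.*

If $Y>0$, then $E(u)$ controls $\|u\|_4^2$, hence $\|u\|_2^2$, hence $\|\nabla u\|_2^2$.

If $R\equiv0$ and the claim fails, there are $u_k$ with $\|u_k\|_S=1$, $F(u_k)\ge0$ and $\|\nabla u_k\|_2\to0$. By (II), a subsequence converges in $S$ to a nonzero function with vanishing horizontal gradient. This function is a constant $\kappa\neq0$. Then $0\le F(\kappa)=\kappa^4\int f\,dV<0$, a contradiction.

*Step 3. The infimum is attained.*

By Step 2, $\lambda>0$ and any minimizing sequence $u_k$ is bounded in $S$. Pass to a subsequence that converges to some $u$ weakly in $S$, strongly in $L^2$, and almost everywhere. Put $v_k=u_k-u$ and $s=F(u)$. Weak convergence and the Brezis–Lieb lemma [BL], which says here that $u_k^4-v_k^4\to u^4$ in $L^1$, give

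$$E(v_k)\to\lambda-E(u),\qquad F(v_k)\to1-s .$$

Write $s_+=\max(s,0)$. By homogeneity and $E\geq0$, we have $E(u)\ge\lambda\sqrt{s_+}$. Also $F(v_k)\le\|v_k\|_4^4$, since $f\le1$. Applying (6) to $v_k$, and letting $k\to\infty$ and then $\eta\to0$, we get

$$\lambda\ge\lambda\sqrt{s_+}+\pi\sqrt{(1-s)_+}.$$

This excludes $s>1$ because $\lambda>0$. It excludes $s<1$ because $\pi>\lambda$ and $\sqrt{s_+}+\sqrt{1-s}\ge1$. Hence $F(u)=1$ and $E(u)\le\lambda$.

Thus $u$ is a minimizer, and so is $|u|$. The Euler–Lagrange equation is $L|u|=\lambda f|u|^3$. By (II), $2\sqrt\lambda\,|u|$ is a smooth positive solution of (1). ∎

## 4. The expansion

Fix $a\in M$. In this section $L$, $E$, $F$ and all integrals over $M$ refer to $\theta_a$. Fix a smooth cutoff $0\le\chi\le1$, supported in the chart of (III) and equal to $1$ near $a$. Put

$$w_\varepsilon=\chi U_\varepsilon,\qquad \Gamma=\chi\rho^{-2}\in L^1(M),\qquad h=L\Gamma\ \text{ on }M\setminus\{a\}.$$

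Note that $0\le w_\varepsilon/\varepsilon\le\Gamma$, and that $w_\varepsilon/\varepsilon\to\Gamma$ pointwise off $a$ as $\varepsilon\to0$.

**The equation of the bubble.** We claim that, for $0<\varepsilon\le1$,

$$Lw_\varepsilon=\chi U_\varepsilon^3+\varepsilon h_\varepsilon,\qquad |h_\varepsilon|\le C,\qquad h_\varepsilon\to h\ \text{ pointwise off }a. \tag{7}$$

In particular, $h$ is bounded.

The function $h_\varepsilon=L(\chi V_\varepsilon)-\varepsilon^2\chi V_\varepsilon^3$ is jointly smooth on $[0,1]\times(M\setminus\{a\})$, and $h_0=h$. So only the bound near $a$ needs proof. There $h_\varepsilon=\sum b_\alpha\partial^\alpha V_\varepsilon$, by (3) and (4). The function $V_\varepsilon(z,t)$ is smooth in $(\varepsilon,z,t)\ne0$ and homogeneous of degree $-2$ under $(\varepsilon,z,t)\mapsto(\tau\varepsilon,\tau z,\tau^2t)$. Hence $|\partial^\alpha V_\varepsilon|\le C(\varepsilon+\rho)^{-2-[\alpha]}$, and (4) gives the bound.

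**Two moments.** For $g$ compactly supported in the chart,

$$\int gU_\varepsilon^3=8\pi\varepsilon\,g(a)+o(\varepsilon)\qquad\text{if $g$ is continuous}, \tag{8}$$

$$\int gU_\varepsilon^4=\pi^2\big(g(a)+\varepsilon^2g_{z\bar z}(a)\big)+O(\varepsilon^3)\qquad\text{if $g$ is smooth}. \tag{9}$$

Formula (8) follows from (3) by the substitution $(z,t)\mapsto(\varepsilon z,\varepsilon^2t)$ and dominated convergence.

For (9), Taylor's formula and (III) give constants $\beta_1,\beta_2,\beta_3$ such that

$$g\,\frac{dV}{dV_{\mathbb H}}=g(a)+\operatorname{Re}(\beta_1z+\beta_2z^2)+\beta_3t+g_{z\bar z}(a)|z|^2+O(\rho^3).$$

With the left side extended by zero, this holds on all of $\mathbb H$. Multiply by $U_\varepsilon^4$ and integrate. The terms containing the $\beta_j$ vanish by symmetry. The remainder contributes $O(\varepsilon^3)$, because $\rho^3U^4=O(\rho^{-5})$ at infinity. The other two terms are given by (3). This proves (9).

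Combining (7) and (8), we obtain, for every continuous $\phi$ on $M$,

$$\lim_{\varepsilon\to0}\frac1\varepsilon\int\phi\,Lw_\varepsilon=8\pi\phi(a)+\int h\phi . \tag{10}$$

Now define a continuous functional on $S$, independent of $f$, by

$$J_a(\psi)=\int h\Gamma+2\int h\psi+E(\psi).$$

**Lemma 2.** *Suppose $f(a)=\max f=1$. Let $\psi\in C^\infty(M)$ and $u_\varepsilon=w_\varepsilon+\varepsilon\psi$. Then*

$$E(u_\varepsilon)^2-\pi^2F(u_\varepsilon)=\pi^2\varepsilon^2\big(2J_a(\psi)-\pi^2\Delta f(a)\big)+o(\varepsilon^2).$$

*Proof.* Since $f-1$ vanishes to second order at $a$ and $\omega_a(a)=1$, applying (2) to $f-1$ shows that $\Delta f(a)$ is the same for $\theta$ and $\theta_a$. By (4) it equals $f_{z\bar z}(a)$.

By (7), (9) and dominated convergence,

$$E(w_\varepsilon)=\int\chi^2U_\varepsilon^4+\varepsilon^2\int h_\varepsilon\frac{w_\varepsilon}{\varepsilon}=\pi^2+\varepsilon^2\int h\Gamma+o(\varepsilon^2).$$

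We have $E(u_\varepsilon)=E(w_\varepsilon)+2\varepsilon\int\psi Lw_\varepsilon+\varepsilon^2E(\psi)$. So (10) gives

$$E(u_\varepsilon)=\pi^2+\varepsilon^2\big(16\pi\psi(a)+J_a(\psi)\big)+o(\varepsilon^2). \tag{11}$$

Next, $u_\varepsilon^4=w_\varepsilon^4+4\varepsilon\psi w_\varepsilon^3+O(\varepsilon^2w_\varepsilon^2+\varepsilon^4)$. Since $\varepsilon^2V_\varepsilon\le1$, we have $w_\varepsilon^2\le\Gamma$, so $\int w_\varepsilon^2\to0$ by dominated convergence. Applying (9) to $g=f\chi^4$ and (8) to $g=f\psi\chi^3$ gives

$$F(u_\varepsilon)=\pi^2+\varepsilon^2\big(32\pi\psi(a)+\pi^2\Delta f(a)\big)+o(\varepsilon^2). \tag{12}$$

Square (11) and subtract $\pi^2$ times (12). The terms containing $\psi(a)$ cancel, and the lemma follows. ∎

## 5. Proof of the theorem

By Lemmas 1 and 2 and the covariance (2), it suffices to find a maximum point $a$ of $f$ and a smooth function $\psi$ with

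$$2J_a(\psi)<\pi^2\Delta f(a). \tag{13}$$

We keep the notation of Section 4.

**Case (b).** Let $a$ be any maximum point, and put $\phi=1/\omega_a$. The original form $\theta$ has zero curvature, so (2) gives $L\phi=0$. Hence $E(\phi)=0$, and (10) gives $\int h\phi=-8\pi$. Therefore

$$J_a(\tau\phi)=\int h\Gamma-16\pi\tau ,$$

and (13) holds for $\psi=\tau\phi$ with $\tau$ large.

**Case (c).** Suppose $Y>0$, and let $a$ be any point of $M$. Put $H=2\pi G-\Gamma$. By (5), $H$ is continuous, $H(a)=2\pi A(a)$, and $H$ is smooth off $a$ with bounded horizontal gradient. In particular $H\in S$, as one sees by cutting it off near $a$.

For smooth $\phi$, the left side of (10) equals $\lim\varepsilon^{-1}\int w_\varepsilon L\phi=\int\Gamma L\phi$. Thus $L\Gamma=8\pi\delta_a+h$ as distributions. Since $L(2\pi G)=8\pi\delta_a$, it follows that

$$LH=-h .$$

Testing this equation with $H$ gives $E(H)=-\int hH$. Testing it with $w_\varepsilon/\varepsilon$ and using (10) gives $8\pi H(a)+\int hH=-\int h\Gamma$. Hence

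$$J_a(H)=\int h\Gamma+\int hH=-8\pi H(a)=-16\pi^2A(a). \tag{14}$$

If $a$ is a maximum point with $\Delta f(a)>-32A(a)$, then (13) holds for every smooth $\psi$ close enough to $H$ in $S$.

**Case (a).** Fix $a\in M$, and choose the data in (III) to depend smoothly on the centre $b$ for $b$ near $a$. Use the same cutoff $\chi(z,t)$ in all these charts. By (IV), $A(a)>0$. By (14) and density, there is a smooth $\psi_a$ with $J_a(\psi_a)<0$.

The map $b\mapsto J_b(\psi_a)$ is continuous. For the energy term this follows from (2). The other two terms are integrals over a fixed coordinate ball. Their integrands are continuous in $b$ at each $(z,t)\neq0$, and they are bounded by $C\rho^{-2}$, because (4) holds locally uniformly in $b$. So dominated convergence applies.

Hence there are a neighbourhood $N_a$ of $a$ and a number $c_a>0$ such that

$$2J_b(\psi_a)\le-\pi^2c_a\qquad\text{for all }b\in N_a .$$

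Cover $M$ by finitely many sets $N_{a_i}$, and put $c_*=\min_i c_{a_i}$. This positive constant was chosen from $(M,\theta)$ alone.

Now let $b$ be a maximum point of $f$ with $\Delta f(b)>-c_*$, and choose $i$ with $b\in N_{a_i}$. Then

$$2J_b(\psi_{a_i})\le-\pi^2c_*<\pi^2\Delta f(b),$$

which is (13) at $b$. ∎
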